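\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\pn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\tn}[1]{[\![#1]\!]}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Entangled Dynamics of Many Bosons from a Single Bohmian Configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Bohmian mechanics each particle is guided by a one-particle pilot wave, but for entangled particles these waves do not obey closed equations. The interacting pilot waves method closes them by coupling a number of Bohmian configurations that grows exponentially with the particle number $N$. In this paper, we show that for bosons the pilot waves of one configuration already carry the pair correlations, and we derive a closure that acts on their logarithms. With one configuration, it is exact for the breathing dynamics of harmonically interacting bosons at any $N$ and any coupling. For arbitrary smooth interactions in the mean-field regime, with a nodeless condensate in a periodic box, we prove that one configuration reproduces all $N$ exact trajectories and pilot waves with error $N^{-1+\epsilon}$, for any $\epsilon>0$. With $N^{\epsilon}$ configurations the error falls below any prescribed inverse power of $N$.
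\end{abstract}

\section*{Introduction}

The wavefunction of $N$ interacting particles depends on all their coordinates and cannot be stored on a grid unless $N$ is very small. For bosons, the established alternatives include the multiconfigurational time-dependent Hartree method \cite{alon}, variational Monte Carlo with Jastrow--Feenberg states \cite{carleo}, and expansions and algorithms based on Bogoliubov theory \cite{bpps,lehenaff}. Another family of methods fits the amplitude of the wavefunction, or its logarithmic derivative, on an ensemble of Bohmian trajectories \cite{lopreore,garashchuk,wang}. This paper concerns a description that uses only trajectories and functions of a single particle coordinate.

In the de Broglie--Bohm theory, the velocity of a particle is fixed by its conditional wavefunction, or pilot wave \cite{dgz}. The exact equation for this wave is the first member of an infinite hierarchy \cite{norsen2010,norsen2015}. Dropping the higher members gives the Hermitian limit \cite{oriols,christov}, which neglects entanglement. Elsayed, M{\o}lmer and Madsen \cite{emm} closed the hierarchy by writing the missing terms as linear combinations of the pilot waves of other configurations. With $M$ orbitals, their interacting pilot waves (IPW) method needs at least $M^{N-1}$ configurations. Imposing Bose symmetry would lower the size of its linear system to $\binom{N+M-2}{M-1}$, which still grows as $N^{M-1}$. The later interacting conditional wavefunction method \cite{albareda2019,albareda2021} uses an ensemble of Hermitian pilot waves as a basis for the full wavefunction, and its accuracy has been assessed numerically. We know of no error bound for a finite closed system of pilot waves with general interactions.

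In this paper, we keep the IPW idea of letting pilot waves supply each other's missing derivatives, and make two changes. We combine the logarithms of the waves, using the collective density variables of Bose liquid theory \cite{zubarev,feenberg}. We also use the fact that the $N$ waves of one configuration see $N$ different environments. The resulting equations are exact for Jastrow--Feenberg states with a number of configurations independent of $N$. We apply them to the harmonic problems of Ref.~\cite{emm}, where one configuration is enough, and then prove convergence for general interactions in the mean-field regime. All results are analytical.

\section*{Results}

Consider $N$ bosons in $d$ dimensions, with potential $V$ and a nodeless wavefunction $\Psi$, and set $\hbar$ and the mass to one. We follow $W$ Bohmian configurations $X^w=(X^w_1,\dots,X^w_N)$. The label $\alpha=(w,j)$ denotes particle $j$ of configuration $w$. Its position is $X_\alpha$, its environment is $Y_\alpha=(X^w_l)_{l\ne j}$, and its pilot wave is $\psi_\alpha(x)\propto\Psi(x,Y_\alpha)$. We omit $w$ in sums over one configuration. With $f_\alpha=\log\psi_\alpha$, the equations of motion are
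\begin{equation}
\dot X_\alpha=\im p_\alpha,\qquad p_\alpha=\nabla f_\alpha(X_\alpha),\qquad
i\partial_t\psi_\alpha=\Big[-\tfrac12\Delta+V(x,Y_\alpha)+Q_\alpha(x)\Big]\psi_\alpha .
\label{eom}
\end{equation}
Terms in the entanglement potential $Q_\alpha$ that are independent of $x$ only rescale $\psi_\alpha$. The symbol $\doteq$ denotes equality up to such terms. For any function $f(x;Y)\doteq\log\Psi(x,Y)$, we show in the Methods section that
\begin{equation}
Q_\alpha\doteq-L_\alpha f-\tfrac12\Gamma_\alpha(f,f),
\label{exactQ}
\end{equation}
where
\begin{align*}
L_\alpha A&=\sum_{l\ne j}\big(\tfrac12\Delta_l+\re p_l\cdot\nabla_l\big)A(x;Y)\Big|_{Y=Y_\alpha},\\
\Gamma_\alpha(A,B)&=\sum_{l\ne j}\nabla_l\big[A(x;Y)-A(X_\alpha;Y)\big]\cdot\nabla_l\big[B(x;Y)-B(X_\alpha;Y)\big]\Big|_{Y=Y_\alpha}.
\end{align*}
Dot products involve no complex conjugation. The Hermitian limit is $Q_\alpha=0$.

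Equation (\ref{exactQ}) requires the dependence of a pilot wave on its environment. To see where this information is stored, take a Jastrow state, $\log\Psi=\sum_j g(x_j)+\sum_{j<l}u(x_j,x_l)$. Within one configuration,
\[
f_j(x)\doteq\Big[g(x)+\sum_{l=1}^N u(x,X_l)\Big]-u(x,X_j).
\]
The bracket is the same for every particle. The differences between the $N$ logarithms therefore sample the pair function $u(x,y)$ at $y=X_1,\dots,X_N$, and a fit through these samples gives its derivatives in $y$.

\paragraph{Logarithmic interacting pilot waves.}
Choose real mode functions $e_q$, $M$ in number, and a degree $k\ge1$. Let $\mathcal V$ be the space of polynomials of degree at most $k$ in the collective variables $\varrho_q(Y)=\sum_l e_q(y_l)$. For data $a=(a_\alpha)$, let $\Pi a$ be the polynomial $P\in\mathcal V$ that minimizes $\sum_\alpha|P(Y_\alpha)-a_\alpha|^2$. Define real $NW\times NW$ matrices by
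\[
(\mathsf Pa)_\alpha=(\Pi a)(Y_\alpha),\qquad (\mathsf La)_\alpha=L_\alpha\Pi a,\qquad
\mathsf A=\mathsf L+\mathsf L^{T}(1-\mathsf P).
\]
We fit the logarithms at each $x$, and obtain $G(x;\cdot)=\Pi\,(f_\alpha(x))_\alpha$. The closure is
\begin{equation}
Q_\alpha(x)=-\sum_{\alpha'}\mathsf A_{\alpha\alpha'}f_{\alpha'}(x)-\tfrac12\Gamma_\alpha(G,G).
\label{closure}
\end{equation}
Equations (\ref{eom}) and (\ref{closure}) involve only the positions and the pilot waves. Rescaling a wave, or changing the branch of its logarithm, changes $Q_\alpha$ only by a constant. The second term of $\mathsf A$ acts on the residual of the fit. It has no effect when the fit is exact, and we use it to prove stability when the fit is not.

\medskip\noindent{\bf Theorem 1.} {\it Let the modes be real analytic on $\mathbb R^d$ or on a torus, and let them be linearly independent together with the constant function.

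(a) Suppose that $\log\Psi$ is, at each time, a one-body sum plus a polynomial of degree at most $k+1$ in the variables $\varrho_q(x_1,\dots,x_N)$. Then the exact trajectories and pilot waves solve Eqs.~(\ref{eom}) and (\ref{closure}), up to normalization, as long as the fit is unique.

(b) The fit is unique for almost every choice of positions if $N\ge 2M+1$ and}
\begin{equation}
W\ge\binom{M+k-1}{k-1}.
\label{count}
\end{equation}
{\it For $k=1$ it suffices that $W=1$ and $N\ge M+1$.}

\medskip
The hypothesis in (a) takes the place of the assumption of $M$ orbitals in IPW. The count (\ref{count}) does not depend on $N$. Pair correlations need one configuration, and triplet correlations need at most $M+1$.

\paragraph{Bosons in a harmonic trap.}
Take $d=1$ and $V=\frac12\sum_jx_j^2+\frac12\kappa(t)\sum_{j<l}(x_j-x_l)^2$, with all bosons initially in the ground state of the trap. The centre of mass separates from the relative oscillators, so that
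\[
\log\Psi=a_0(t)+a_1(t)\sum_jx_j^2+a_2(t)\Big(\sum_jx_j\Big)^2 .
\]
Theorem 1 applies with $k=M=W=1$ and $e_1(y)=y$. With $\bar X=N^{-1}\sum_lX_l$, and without the residual term, which is constant here, the closure reads
\begin{equation}
Q_j=-\beta(x)\sum_{l\ne j}\re p_l-\frac{N-1}{2}\big[\beta(x)-\beta(X_j)\big]^2,\qquad
\beta(x)=-\frac{\sum_l(X_l-\bar X)f_l(x)}{\sum_l(X_l-\bar X)^2}.
\label{harm}
\end{equation}
The exact flow multiplies all the differences $X_l-\bar X$ by a common positive factor, so almost surely the denominator never vanishes. For Gaussian waves, Eqs.~(\ref{eom}) and (\ref{harm}) reduce to ordinary differential equations, whose unique solution is then the exact one.

One configuration thus gives the exact entangled dynamics for every $N\ge2$, every coupling and all times. This covers the harmonic quenches and the adiabatic ramp of Ref.~\cite{emm}, where the quenches were treated approximately with 1000 to 5000 configurations. Since $a_1$ and $a_2$ can be read off from $\beta$ and $f_1$, no averaging is needed for observables either.

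For constant $\kappa$ the exact centre of mass is at rest. The Hermitian limit gives instead
\begin{equation}
\bar X(t)=\bar X(0)\big[1+\tfrac18\gamma t^4+O(t^6)\big],\qquad\gamma=(N-1)\kappa,
\label{HL}
\end{equation}
where the bracket depends only on $\gamma$ and $t$ (see Methods). The variance of $\bar X(0)$ is $1/2N$. At fixed $\gamma\neq0$, the trajectory error of the Hermitian limit is therefore at least of order $N^{-1/2}$.

\paragraph{Generalization to arbitrary smooth interactions.}
We now drop all assumptions on the form of $\Psi$ for $t>0$. On the torus $(\mathbb R/2\pi\mathbb Z)^d$, let
\[
V=\sum_jU(x_j)+\frac1N\sum_{j<l}v(x_j-x_l),\qquad\Psi(0)=\varphi_0^{\otimes N}.
\]
Here $U$ and $v$ are smooth and real, $v$ is even, and the normalized orbital $\varphi_0$ is the exponential of a smooth function. There is no condition on the sign or size of $v$. Let $\varphi$ solve the Hartree equation
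\[
i\partial_t\varphi=h\varphi,\qquad h=-\tfrac12\Delta+U+v*\rho,\qquad\rho=|\varphi|^2,\qquad\varphi(0)=\varphi_0 .
\]
We fix any interval $[0,T]$ on which $\varphi$ has no zero. For an interaction quench in a uniform gas, every $T$ is allowed. The orbital $\varphi(t)$ enters the analysis but not Eqs.~(\ref{eom}) and (\ref{closure}).

All pilot waves start from $\varphi_0$, and all positions are drawn independently from $|\varphi_0|^2$. Let $X^{\rm ex}_\alpha$ and $\psi^{\rm ex}_\alpha$ be the trajectories and pilot waves that the full Schr\"odinger equation gives for the same initial positions. We compare two waves through $\dist(\psi,\psi')$, the sine of the angle between their rays in $L^2$.

\medskip\noindent{\bf Theorem 2.} {\it For each $k\ge1$ there are positive integers $b,c$ and a number $\delta_0>0$, depending only on $d$ and $k$, with the following property. Fix $0<\delta<\delta_0$, put $K=\lceil N^\delta\rceil$, and take as modes the sines and cosines with wave vectors $0<|q|\le K$. Suppose that}
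\[
\text{\it either}\quad k=1\ \text{\it and}\ W=1,\qquad\text{\it or}\quad W=K^b .
\]
{\it Then for large $N$, with probability at least $1-N^{-2}$, Eqs.~(\ref{eom}) and (\ref{closure}) have a unique solution on $[0,T]$ and}
\begin{equation}
\max_{t\le T}\max_\alpha\,|X_\alpha(t)-X_\alpha^{\rm ex}(t)|\le K^cN^{-(k+1)/2}.
\label{main}
\end{equation}
{\it For each $t\le T$, the same bound holds with the same probability for $\max_\alpha\dist(\psi_\alpha,\psi^{\rm ex}_\alpha)$.}

\medskip
Since $\delta$ can be arbitrarily small, one configuration gives the error $N^{-1+\epsilon}$, and at most $N^\epsilon$ configurations give the error $N^{-(k+1)/2+\epsilon}$ for any $k$. The work is almost linear in $N$. The matrix $\mathsf A$ has rank at most $2\dim\mathcal V$, and the sums of modes over $l\ne j$ follow from the sums over the whole configuration by removing one term. One evaluation of all the potentials therefore takes $N^{1+\epsilon}$ operations on one-particle functions.

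\paragraph{Computing observables.}
The $W$ configurations are needed only to close the equations. Statistical averages can be taken over independent runs that never communicate. A sensitive test is the mean number of particles outside the orbital $\varphi$,
\[
\langle\mathcal N\rangle=N\,\E\dist(\psi^{\rm ex}_\alpha,\varphi)^2 ,
\]
where $\E$ is the Born average. This quantity is $O(1)$, and it vanishes in Hartree theory. It follows that $\E\dist(\psi^{\rm ex}_\alpha,\varphi)=O(N^{-1/2})$. By Theorem 2, replacing $\psi_\alpha^{\rm ex}$ by the wave from a one-configuration run changes the right-hand side by $O(N^{-1/2+\epsilon})$, whatever wave is assigned to a failed run. Runs with a single configuration therefore resolve the quantum depletion.

\section*{Discussion}

We have closed the pilot-wave hierarchy for bosons by fitting the logarithms of the waves. In the cases treated, this replaces the $M^{N-1}$ configurations of IPW by one configuration, or by $N^\epsilon$ for arbitrary algebraic accuracy, and it comes with a bound on the error of every trajectory.

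Theorem 2 is asymptotic. We have not optimized $b$ and $c$, estimated how large $N$ must be, or tested the scheme numerically. The theorem does not cover strong non-harmonic interactions outside the mean-field regime. The logarithm excludes vortices and fermions. If only the wavefunction is wanted, expansions around Bogoliubov theory already reach any order in $N^{-1/2}$ \cite{bpps}, and we do not claim to be faster than they are. The potential (\ref{closure}) is complex, so the question of a unitary closure raised in Ref.~\cite{emm} is not settled here.

The result also bears on the interpretation of the theory. Reference \cite{emm} compared its need for many configurations with the many interacting worlds of Ref.~\cite{hall}, while the exact formulation of Ref.~\cite{norsen2015} uses infinitely many auxiliary fields. For the bosonic systems studied here, one world with $N$ particles and $N$ waves in physical space is enough to carry the leading entanglement.

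\section*{Methods}

\paragraph{Derivation of Equation (\ref{exactQ}).}
For any smooth symmetric function $F(x_1,\dots,x_N,t)$, define the residual
\[
R=i\partial_tF+\tfrac12\sum_l\big[\Delta_lF+(\nabla_lF)^2\big]-V .
\]
It vanishes when $e^F$ solves the Schr\"odinger equation. Let $X(t)$ be any path, $p^F_l=\nabla_lF(X)$ and $f(x;Y)\doteq F(x,Y)$. By the chain rule, $e^{F(x,Y_\alpha)}$ obeys a one-particle Schr\"odinger equation with potential
\[
V+R-\sum_{l\ne j}\big[\tfrac12\Delta_lF+\tfrac12(\nabla_lF)^2-i\dot X_l\cdot\nabla_lF\big],
\]
evaluated at $(x,Y_\alpha)$. Insert $\nabla_lF(x,Y_\alpha)=p_l^F+\nabla_l[f(x;Y)-f(X_\alpha;Y)]_{Y=Y_\alpha}$. Up to a constant, the potential becomes
\begin{equation}
V+R-\sum_{l\ne j}\big[\tfrac12\Delta_l+(p_l^F-i\dot X_l)\cdot\nabla_l\big]f-\tfrac12\Gamma_\alpha(f,f).
\label{anypath}
\end{equation}
For $R=0$ and $\dot X_l=\im p_l^F$, this gives Eq.~(\ref{exactQ}).

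\paragraph{Proof of Theorem 1.}
Write $\log\Psi=\sum_jg(x_j)+\Phi(\varrho)$ and $e=(e_q)_q$. The function $f(x;Y)=g(x)+\Phi(\varrho(Y)+e(x))-\Phi(\varrho(Y))$ belongs to $\mathcal V$ for every $x$, and $f_\alpha\doteq f(\cdot\,;Y_\alpha)$. If the fit is unique, then $G\doteq f$ and $\sum_{\alpha'}\mathsf A_{\alpha\alpha'}f_{\alpha'}\doteq L_\alpha f$. Thus Eq.~(\ref{closure}) agrees with Eq.~(\ref{exactQ}), which proves (a).

For (b), the Gram determinant of the fit is analytic in the positions, so it suffices to find one choice where it is nonzero. By independence of the modes, there are points $z_0,\dots,z_M$ at which the vectors $e(z_m)$ are affinely independent. Put $M+1$ particles of every configuration at these points. The first derivatives of $e$ at all points span $\mathbb R^M$, since no combination of the modes is constant. By moving $M$ further particles, we can therefore make each $\varrho(X^w)$ range over an open set. Under condition (\ref{count}), we can choose these $W$ vectors so that no nonzero polynomial of degree at most $k-1$ vanishes on all of them. For $k=1$ this needs no further particles.

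Suppose that a polynomial $P$ of degree at most $k$ vanishes at every $\varrho(Y_\alpha)$. Then $P(\varrho-e(z_m))-P(\varrho-e(z_0))$ has degree at most $k-1$ and vanishes at every $\varrho(X^w)$, so it is identically zero. Hence $P$ is periodic in $M$ independent directions. It is therefore constant, and so it is zero. \hfill$\square$

\paragraph{Derivation of Equation (\ref{HL}).}
In the Hermitian limit, $\psi_j$ moves in the potential $\frac12(1+\gamma)x^2-\kappa x\sum_{l\ne j}X_l$. It is a Gaussian whose centre $z_j$ and relative width $\Lambda$ obey
\[
\ddot z_j=-(1+\gamma)z_j+\kappa\sum_{l\ne j}X_l,\qquad\ddot\Lambda=\Lambda^{-3}-(1+\gamma)\Lambda ,
\]
starting at rest from $z_j=0$ and $\Lambda=1$. The trajectory is $X_j=z_j+\Lambda X_j(0)$. The ratio $y=\bar X/\bar X(0)$ then satisfies $\ddot y+y=\Lambda^{-3}=1+\frac32\gamma t^2+O(t^4)$, which gives Eq.~(\ref{HL}).

\paragraph{Notation for the proof of Theorem 2.}
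The proof compares both the exact dynamics and the closed equations with a reference wavefunction $e^F$. Constants $C$ are independent of $N$, exponents $c$ depend only on $d$ and $k$, and both may change from line to line. We choose $\delta_0$ last, so that each of the finitely many powers of $K$ that occur is at most $N^{1/8}$. Put $\eta=N^{-(k+1)/2}$. Fix an integer $s>d/2+2$, so that the Sobolev space $H^s$ is an algebra contained in $C^2$. Pilot waves are sought in $H^s$.

The pairing $\langle a,\sigma\rangle=\int a\sigma$ is bilinear. To a list of $N$ or $N-1$ points $z_l$ we associate
\[
\mu=\frac1N\sum_l\delta_{z_l},\qquad\nu=\mu-\rho,\qquad\xi=\sqrt N\,\nu ,
\]
all measured in $H^{-s}$. A polynomial is an expression $P(\xi)=\sum_m\langle P_m,\xi^{\otimes m}\rangle$ with smooth symmetric kernels and degree bounded in terms of $k$. Its functional derivatives are $P'(y)$ and $P''(y,z)$, and $\tr P''(y)=\nabla_y\cdot\nabla_zP''(y,z)|_{z=y}$. The norm $\pn P$ is the sum of the supremum norms of all derivatives of the kernels of order at most $s+2$ in each variable. If $P$ also depends on $x$, the kernels are regarded as $H^s$-valued. We normalize the modes in $L^2$ and write the elements of $\mathcal V$ as polynomials in $\xi_q=\langle e_q,\xi\rangle$. For these, $\pn P$ agrees with the Euclidean norm of the coefficients up to a factor $K^c$.

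Write $\varphi=e^g$, and set
\[
D=\tfrac12\Delta+\nabla g\cdot\nabla,\qquad D_0=\tfrac12\Delta+\re\nabla g\cdot\nabla=\frac1{2\rho}\Delta_\rho,\qquad\Delta_\rho=\nabla\cdot\rho\nabla .
\]
Integration by parts and the Hartree equation give, for smooth $a$,
\begin{equation}
\langle D_0a,\rho\rangle=0,\qquad\langle Da,\rho\rangle=i\langle a,\partial_t\rho\rangle,\qquad(i\partial_t-h)(\varphi a)=\varphi\,(i\partial_t+D)a .
\label{ids}
\end{equation}

\paragraph{Constructing the reference wavefunction.}
We take $F=N[\langle g,\nu\rangle+J(\nu)]$ with $J$ a polynomial in $\nu$. This is a time-dependent form of the expansion of Ref.~\cite{zubarev}. The Hartree equation and Eq.~(\ref{ids}) give, up to a function of time,
\begin{equation}
\frac RN=i\partial_tJ+\langle DJ',\nu\rangle+\tfrac12\big\langle(\nabla J')^2+N^{-1}\tr J'',\rho+\nu\big\rangle-\tfrac12\langle v*\nu,\nu\rangle ,
\label{RJ}
\end{equation}
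where $\partial_t$ acts on the kernels. Assign the order $m+2n$ to a term of degree $m$ in $\nu$ with prefactor $N^{-n}$. Let
\[
J=\sum\frac{N^{-n}}{m!}\langle u_{mn},\nu^{\otimes m}\rangle,\qquad m\ge1,\quad n\ge0,\quad2\le m+2n\le k+8,
\]
with kernels that vanish at $t=0$. We choose them to cancel all nonconstant terms of Eq.~(\ref{RJ}) up to order $k+8$.

At order two, the kernel $u=u_{20}$, regarded as an integral operator, must solve the Riccati equation
\begin{equation}
i\dot u+Du+uD^T-u\Delta_\rho u=v .
\label{ric}
\end{equation}
Here $v$ acts by convolution and $T$ denotes the transpose for the bilinear pairing. To solve it on all of $[0,T]$, consider the linearized Hartree system
\[
i\dot\phi_+=h\phi_++\varphi\,(v*\sigma),\qquad i\dot\phi_-=-h\phi_--\bar\varphi\,(v*\sigma),\qquad\sigma=\bar\varphi\phi_++\varphi\phi_-,
\]
with $\phi_+(0)=0$. It is well posed in every Sobolev space. Let $\mathcal X$ and $\mathcal Y$ map $\phi_-(0)$ to $\phi_+(t)/\varphi(t)$ and $\sigma(t)$, respectively. Substitution gives
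\[
i\dot{\mathcal X}=-D\mathcal X+v\mathcal Y,\qquad i\dot{\mathcal Y}=D^T\mathcal Y-\Delta_\rho\mathcal X .
\]
Hence $u=\mathcal X\mathcal Y^{-1}$ solves Eq.~(\ref{ric}) if $\mathcal Y$ is invertible.

Since $v$ is smooth, Duhamel's formula shows that $\mathcal X$ is smoothing. It also shows that $\mathcal Y$ is $\varphi$ times the propagator of $-h$, plus a smoothing operator. Thus $\mathcal Y$ is Fredholm of index zero on every Sobolev space, and its null vectors are smooth. Moreover,
\[
\frac{d}{dt}\big(\|\phi_+\|_2^2-\|\phi_-\|_2^2\big)=2\im\langle\bar\sigma,v*\sigma\rangle=0 .
\]
If $\sigma(t)=0$, then $|\phi_+(t)|=|\phi_-(t)|$ pointwise, and so $\phi_-(0)=0$. Therefore $\mathcal Y$ is invertible and $u$ has a smooth kernel, which is also smooth in $t$ by Eq.~(\ref{ric}). It is symmetric, because $\mathcal Y^Tu\mathcal Y=\mathcal Y^T\mathcal X$ starts at zero and has the symmetric derivative $-i(\mathcal Y^Tv\mathcal Y-\mathcal X^T\Delta_\rho\mathcal X)$.

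We determine the other kernels by increasing order, and within one order by increasing $n$. Equation (\ref{RJ}) gives
\[
i\partial_tu_{mn}+\sum_{l=1}^m(D+\mathcal K)_l\,u_{mn}=\text{source},\qquad\mathcal K=-u\Delta_\rho ,
\]
where the index $l$ marks the variable acted on. The source contains only $u_{m+2,n-1}$ and kernels of lower order, so it is known and smooth. By Eq.~(\ref{ids}), multiplication by $\varphi^{\otimes m}$ turns this into a linear Schr\"odinger equation whose perturbation is bounded on every Sobolev space. It has a smooth symmetric solution on $[0,T]$.

The remaining terms have order at least $k+9$. Up to a function of time, which we drop, we obtain
\begin{equation}
R=N^{-3}\eta\,\tilde R(\xi),\qquad\pn{\tilde R}\le C .
\label{res}
\end{equation}
Everywhere in configuration space, $\nabla_lF=\nabla(g+J')(x_l)$ is $O(1)$, and $\nabla_j\nabla_lF$ is $O(1)$ for $j=l$ and $O(1/N)$ otherwise. Hence $\nabla F$ is Lipschitz, uniformly in $N$, in both the Euclidean and the maximum norm.

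The reference pilot wave has logarithm $f^*(x;Y)=g(x)+N[J(\nu+\delta_x/N)-J(\nu)]$, where $\nu$ belongs to $Y$. Written in terms of $\xi$, its kernel of degree $m$ is $O(N^{-m/2})$ with all derivatives, and
\begin{equation}
f^*=g(x)+N^{-1/2}\langle u(x,\cdot),\xi\rangle+N^{-1}S(x;\xi),
\label{fstar}
\end{equation}
where the kernels of $S$ are bounded with all derivatives, including those in $t$. Keep the degrees $m\le k$ and truncate the kernels to wave vectors $|q|\le K$. By smoothness, the truncation error is smaller than any inverse power of $K$. Thus
\begin{equation}
f^*=P^*+r,\qquad P^*(x;\cdot)\in\mathcal V,\qquad\pn r\le C\eta .
\label{approx}
\end{equation}

\paragraph{Estimates for the exact dynamics.}
We first bound the density fluctuations by counting excitations, as in Ref.~\cite{bpps2}. For bounded $a$, the operator $\langle a,\xi\rangle$ is a one-body sum with no matrix element from $\varphi$ to $\varphi$. It therefore changes $\mathcal N$ by at most one, and its norm on the sector $\mathcal N=m$ is at most $C\|a\|_\infty\sqrt{m+1}$. Up to a constant, the Hamiltonian is $H=\sum_jh_j+\frac12\langle v*\xi,\xi\rangle$. Expanding $v$ in its Fourier series, we see that the last term changes $\mathcal N$ by at most two and has norm at most $C(m+1)$ on that sector. Only this term contributes to the time derivative of $\langle(\mathcal N+1)^n\rangle$, which is thus at most $C_n\langle(\mathcal N+1)^n\rangle$. All moments of $\mathcal N$ remain bounded. So do those of $\langle e^{iq\cdot x},\xi\rangle$, uniformly in $q$. Summation over $q$ gives
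\begin{equation}
\E\|\xi\|_{H^{-s}}^{n}\le C_n\qquad\text{for all $n$ and all $t\le T$.}
\label{mom}
\end{equation}

Next let $\chi=(\nabla-\nabla F)\Psi$, with gradients in configuration space. Its squared norm plays the role of a modulated energy \cite{brenier}. The function $\omega=e^{-F}\Psi$ obeys $i\partial_t\omega=-\frac12\Delta\omega-\nabla F\cdot\nabla\omega-R\omega$. Taking the gradient and multiplying by $e^F$ gives
\[
(i\partial_t-H)\chi=-(\nabla\nabla F)\chi-\Psi\nabla R .
\]
We have $\chi(0)=0$, and $\|\Psi\nabla R\|_2\le CN^{-3}\eta$ by Eqs.~(\ref{res}) and (\ref{mom}). Gronwall's lemma yields
\begin{equation}
\|\chi(t)\|_2\le CN^{-3}\eta .
\label{chi}
\end{equation}

The exact trajectories exist almost surely and remain Born distributed. This follows by the argument of Ref.~\cite{teufel}: on a torus they can fail only at a node, and the mean total variation of $\log|\Psi|$ along them is at most $\int_0^T\!\int(|\Psi||\partial_t\Psi|+|\nabla\Psi|^2)<\infty$. Their velocity differs from $\im\nabla F$ by at most $|\chi|/|\Psi|$.

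Take a time grid of spacing $1/N$. By Eqs.~(\ref{mom}) and (\ref{chi}) and Markov's inequality, outside an event of probability $o(N^{-2})$ all $W$ exact configurations satisfy
\begin{equation}
\int_0^T|\dot X^{\rm ex}-\im\nabla F(X^{\rm ex})|\,dt\le\eta,\qquad\|\xi\|_{H^{-s}}\le K\ \text{ at all grid times.}
\label{good}
\end{equation}

\paragraph{Averages of polynomials.}
This part is needed only for $W=K^b$. It is in the spirit of the analysis of least squares with random samples \cite{cohen}. Let $L^F=\sum_l(\frac12\Delta_l+\re\nabla_lF\cdot\nabla_l)$, and let $\theta=N^{-1/2}\sum_l[\nabla_lF-\nabla g(x_l)]\delta_{x_l}$. Then $\|\theta\|_{H^{-s}}\le C(1+\|\xi\|_{H^{-s}})$. By the chain rule and Eq.~(\ref{ids}),
\begin{equation}
L^FP=\langle D_0P',\xi\rangle+\langle\nabla P',\re\theta\rangle+\tfrac12\langle\tr P'',\mu\rangle .
\label{LF}
\end{equation}
We claim that every $P\in\mathcal V$, evaluated on the full configuration, satisfies
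\begin{equation}
\E|P|^2\ge K^{-c}\pn P^2,\qquad|\im\E\,\bar PL^FP|\le K^cN^{-1/2}\pn P^2 .
\label{born}
\end{equation}
Both bounds follow from integration by parts. For any smooth vector field $Z$ in configuration space,
\begin{equation}
\big|\E[\nabla\cdot Z+2\re\nabla F\cdot Z]\big|\le2\|\chi\|_2\,(\E|Z|^2)^{1/2}.
\label{stein}
\end{equation}
For $Z=\bar P\nabla P$, the bracket equals $|\nabla P|^2+2\bar PL^FP$, which gives the second bound.

For the first bound we may take $P$ real. Let $\tau_q=\nabla e_q/(|q|^2\rho)$ and $Z_l=N^{-1/2}\tau_q(x_l)P\partial_qP$, where $\partial_q=\partial/\partial\xi_q$. The bracket in Eq.~(\ref{stein}) becomes
\[
\sum_{q'}\langle\tau_q\cdot\nabla e_{q'},\mu\rangle\,\partial_{q'}(P\partial_qP)+\big[2\langle\tau_q,\re\theta\rangle-\langle e_q/\rho,\xi\rangle\big]P\partial_qP .
\]
Now $\langle\tau_q\cdot\nabla e_{q'},\rho\rangle=\delta_{qq'}$ and $\mu=\rho+N^{-1/2}\xi$. Equation (\ref{mom}) and the Cauchy--Schwarz inequality therefore give
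\[
\E(\partial_qP)^2\le K^c\big[(\E P^2)^{1/2}\pn P+N^{-1/2}\pn P^2\big].
\]
We use induction on the degree, starting from the trivial case of constants. The induction hypothesis, applied to each $\partial_qP$, bounds $\pn{P-P(0)}^2$ by the same right-hand side with a larger $c$. Since $P(0)^2\le2\E P^2+K^c\pn{P-P(0)}^2$ and $\E P^2\le C\pn P^2$, the same holds for $\pn P^2$. Absorbing the term with $N^{-1/2}$ proves Eq.~(\ref{born}).

The $W$ exact configurations are independent. For monomials $B,\tilde B\in\mathcal V$, the variables $B\tilde B$ and $BL^F\tilde B$ are bounded by $K^c$ where $\|\xi\|_{H^{-s}}\le K$. By Eq.~(\ref{mom}), the complement of this set contributes less than $1/N$ to their means. We apply Hoeffding's inequality to the truncated variables and take a union bound. Outside a further event of probability at most $NK^ce^{-K^2/2}=o(N^{-2})$, all their ensemble averages at grid times are within $K^cW^{-1/2}$ of their means. From now on we exclude this event and assume Eq.~(\ref{good}).

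\paragraph{Stability of the fit.}
For a family $a=(a_\alpha)$ with values in a Hilbert space, let $\hat a_w$ be its mean over configuration $w$, and let $a^\circ_{wj}=a_{wj}-\hat a_w$. We use three norms:
\begin{gather*}
\tn a=\max_\alpha\|a_\alpha\|+\max_w\Big(\sum_j\|a^\circ_{wj}\|^2\Big)^{1/2},\\
\|a\|_0^2=\frac1{NW}\sum_\alpha\|a_\alpha\|^2,\qquad
\|a\|_*^2=\frac1W\sum_w\Big(\|\hat a_w\|^2+\lambda^2\sum_j\|a^\circ_{wj}\|^2\Big).
\end{gather*}
The last two come from Hermitian products $(\cdot,\cdot)_0$ and $(\cdot,\cdot)_*$. The weight $\lambda$ is a power of $K$ chosen below. Then $\|a\|_0\le\|a\|_*$, the norms $\tn a$ and $\|a\|_*$ agree up to a factor $K^c$, and
\begin{equation}
\tn a\le2\sqrt N\max_\alpha\|a_\alpha\|,\qquad\|a\|_*\le2\lambda\sqrt N\max_\alpha\|a_\alpha\| .
\label{crude}
\end{equation}
Bounded bilinear operations satisfy $\tn{aa'}\le C\tn a\tn{a'}$, because $aa'-\hat a\hat a'=a^\circ a'+\hat a\,(a')^\circ$. The same holds for multilinear operations.

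Consider a solution of the closed equations. We compare it with the reference wave at the \emph{computed} positions, and set
\[
f^*_\alpha=f^*(\cdot\,;Y_\alpha),\qquad\varepsilon_\alpha=f_\alpha-f^*_\alpha\in H^s .
\]
The normalization of $\psi_\alpha$ is fixed in the next part. We work on a time interval on which
\begin{equation}
\tn\varepsilon\le N^{-3/4},\qquad\max_\alpha|X_\alpha-X^{\rm ex}_\alpha|\le N^{-3/4}.
\label{boot}
\end{equation}
Let $\mu_\alpha$ and $\xi_\alpha$ belong to $Y_\alpha$. Put $\pi_l=p_l-\nabla g(X_l)$ and $\theta_\alpha=N^{-1/2}\sum_{l\ne j}\pi_l\delta_{X_l}$, and note that $p_l=p_l^F+\nabla\varepsilon_l(X_l)$.

By Eqs.~(\ref{good}) and (\ref{boot}), each particle is within $CN^{-3/4}$ of its exact position at the nearest grid time. Hence $(\xi_\alpha,\mu_\alpha,\theta_\alpha)$ is within $CN^{-1/4}$ of the triple $(\xi,\mu,\theta)$ of that exact configuration. It follows that $|\pi_l|\le CKN^{-1/2}$. A change of $j$ alters each of the three quantities by $O(N^{-1/2})$, so $\tn\xi+\tn\mu+\tn\theta\le CK$. Formula (\ref{LF}) holds for $L_\alpha$ with these quantities. Also, $\Gamma_\alpha$ is the pairing of $\mu_\alpha$ with a product of gradients of first functional derivatives. For any polynomials $P$ and $\tilde P$ we thus have
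\begin{equation}
\tn{P(\xi_\alpha)}+\tn{L_\alpha P}\le K^c\pn P,\qquad\|\Gamma_\alpha(P,\tilde P)\|_{H^s}\le K^c\pn P\,\pn{\tilde P}.
\label{poly}
\end{equation}
These exponents depend on neither $b$ nor $\lambda$.

Besides $\mathsf A$, two linear operators will appear in the equation for the error:
\[
(\mathsf Ba)_\alpha(x)=\frac1N\sum_{l=1}^N\nabla a_l(X_l)\cdot\nabla_yu(x,X_l),\qquad(\mathsf Ca)_\alpha=N^{-1/2}\,\Gamma_\alpha\big(\langle u,\xi\rangle,\Pi a\big).
\]
We claim that the fit is unique and that, for a suitable $\lambda$,
\begin{gather}
\pn{\Pi a}+\tn{\mathsf Aa}\le K^c\tn a,\label{fit1}\\
|\im(a,\mathsf Aa)_*|\le C\|a\|_*^2,\qquad\|\mathsf Ba\|_*+\|\mathsf Ca\|_*\le C\|a\|_* .\label{fit2}
\end{gather}
It is essential that no power of $K$ appears in Eq.~(\ref{fit2}). The family $\mathsf Ba$ does not depend on $j$, so $\|\mathsf Ba\|_*\le C\|a\|_0$. For the bounds on $\Pi$ and $\mathsf A$ we write the argument for scalar data. It applies to $H^s$-valued data component by component in an orthonormal basis. The matrix $\mathsf P$ is an orthogonal projection for $(\cdot,\cdot)_0$, and the definition of $\mathsf A$ gives
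\begin{equation}
(a,\mathsf Aa)_0=(\mathsf Pa,\mathsf La)_0+2\re\big((1-\mathsf P)a,\mathsf La\big)_0 .
\label{sym}
\end{equation}
Only the first term has an imaginary part. This is the purpose of the residual term in $\mathsf A$.

\medskip\noindent{\it One configuration, $k=1$.} An element of $\mathcal V$ has the form $\text{const}+\langle\beta,\xi\rangle$, with $\beta$ a trigonometric polynomial of degree at most $K$. Its values are $\text{const}-N^{-1/2}\beta(X_j)$. We add a constant to $\beta$ so that $\sum_j\beta(X_j)=0$. Since $\|\mu-\rho\|_{H^{-s}}\le CKN^{-1/2}$, Bernstein's inequality gives
\[
\langle|\beta|^2,\mu\rangle\ge\big(\min\rho-K^cN^{-1/2}\big)\|\beta\|_2^2\ge C^{-1}\|\beta\|_2^2 .
\]
The fit is therefore unique. For $\Pi a$ we have $(\mathsf Pa^\circ)_j=-N^{-1/2}\beta(X_j)$, so that
\begin{equation}
\|\beta\|_2^2\le C\sum_j|a_j^\circ|^2\le C\lambda^{-2}\|a\|_*^2 .
\label{slope}
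\end{equation}
The constant term is fixed by the mean $\hat a$, which proves the bound on $\Pi$. Equation (\ref{poly}) gives $\tn{\mathsf La}\le K^c\|\beta\|_2$. It follows that $(1-\mathsf P)\mathsf L$ has norm at most $K^c$ for $\|\cdot\|_0$. This matrix annihilates constants and its range has mean zero. Its transpose has the same three properties, and Eq.~(\ref{fit1}) follows.

In $(a,\mathsf Aa)_*$, the means contribute at most $|\hat a|K^c\|\beta\|_2\le K^c\lambda^{-1}\|a\|_*^2$. We choose $\lambda$ equal to this power $K^c$. By Eq.~(\ref{sym}), the imaginary part of the rest is $N\lambda^2\im(\mathsf Pa^\circ,\mathsf La)_0$. We have
\[
(\mathsf La)_j=\text{const}-N^{-1/2}(D_0\beta+\re\pi_j\cdot\nabla\beta)(X_j),
\]
and therefore
\[
N(\mathsf Pa^\circ,\mathsf La)_0=\langle\bar\beta D_0\beta,\rho\rangle+O(K^cN^{-1/2})\|\beta\|_2^2 .
\]
The first term equals $-\frac12\langle|\nabla\beta|^2,\rho\rangle$ and is real. With Eq.~(\ref{slope}), this proves the bound on $\mathsf A$ in Eq.~(\ref{fit2}).

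For $H^s$-valued data, $\beta$ is a function $\beta(x,y)$ and
\[
(\mathsf Ca)_j=N^{-1/2}\big\langle\nabla_y[u(x,\cdot)-u(X_j,\cdot)]\cdot\nabla_y[\beta(x,\cdot)-\beta(X_j,\cdot)],\mu_j\big\rangle .
\]
Replacing $\mu_j$ by $\rho$ changes the pairing by at most $K^cN^{-1/2}\|\beta\|_{L^2_yH^s_x}$. We then move the derivative off $\beta$ by parts. This gives $\|(\mathsf Ca)_j\|_{H^s}\le CN^{-1/2}\|\beta\|_{L^2_yH^s_x}$. Equations (\ref{crude}) and (\ref{slope}) complete the proof of Eq.~(\ref{fit2}).

\medskip\noindent{\it Several configurations, $W=K^b$.} Let $P\in\mathcal V$. By the sampling estimate and the comparison at the nearest grid time, the averages over $\alpha$ of $|P(\xi_\alpha)|^2$ and $\overline{P(\xi_\alpha)}L_\alpha P$ differ from the means in Eq.~(\ref{born}) by at most $K^c(W^{-1/2}+N^{-1/4})\pn P^2$. This exponent does not depend on $b$. We choose $b$ so large, and then $\delta_0$ so small, that
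\[
\pn P\le K^c\|P(\xi_\alpha)\|_0,\qquad\big|\im\big(P(\xi_\alpha),L_\alpha P\big)_0\big|\le\|P(\xi_\alpha)\|_0^2 .
\]
The fit is then unique, $\pn{\Pi a}\le K^c\|a\|_0$, and $|\im(a,\mathsf Aa)_0|\le\|a\|_0^2$ by Eq.~(\ref{sym}). Equation (\ref{poly}) gives $\tn{\mathsf Pa}+\tn{\mathsf La}\le K^c\|a\|_0$. Since $\mathsf L^T=\mathsf P\mathsf L^T$, we also have $\tn{\mathsf Aa}\le K^c\|a\|_0$. This proves Eq.~(\ref{fit1}). Finally,
\[
|(a,\mathsf Aa)_*-(a,\mathsf Aa)_0|\le\lambda\|a\|_*\tn{\mathsf Aa}\le\lambda K^c\|a\|_*^2,\qquad\|\mathsf Ca\|_*\le\lambda K^c\|a\|_0 ,
\]
where the second bound uses Eqs.~(\ref{crude}) and (\ref{poly}). The choice $\lambda=K^{-c}$ proves Eq.~(\ref{fit2}).

\paragraph{Propagating the error.}
Apply Eq.~(\ref{anypath}) to the reference function $F$ along the computed trajectories. There $p_l^F-i\dot X_l=\re p_l-\nabla\varepsilon_l(X_l)$. Subtract the potential $V+Q_\alpha$ of the closed equations, and use Eq.~(\ref{approx}), recalling that $\mathsf A$ acts as $L_\alpha$ on the values of $P^*$. Up to a constant, the difference of the two potentials is
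\begin{equation}
\mathcal D_\alpha=(\mathsf A\varepsilon)_\alpha+\big[(\mathsf Ar)_\alpha-L_\alpha r+R(x,Y_\alpha)\big]+\sum_{l\ne j}\nabla\varepsilon_l(X_l)\cdot\nabla_lf^*+\Gamma_\alpha\big(f^*+\tfrac12E,E\big).
\label{diff}
\end{equation}
Here $E=G-f^*=\Pi\varepsilon+\Pi r-r$, and $\mathsf A$ and $\Pi$ act on the values $r(\xi_\alpha)$. We estimate the last three terms in the norm $\tn\cdot$.

The square bracket is at most $K^c\eta$, by Eqs.~(\ref{res}), (\ref{approx}), (\ref{poly}) and (\ref{fit1}).

By Eq.~(\ref{fstar}), the sum over $l$ is the pairing of $\nabla_yu+N^{-1/2}\nabla S'$ with $N^{-1}\sum_{l\ne j}\nabla\varepsilon_l(X_l)\delta_{X_l}$. The latter family has norm at most $C\tn\varepsilon$, and the missing term $l=j$ is $O(N^{-1}\tn\varepsilon)$ for each $\alpha$. The sum therefore differs from $\mathsf B\varepsilon$ by at most $K^cN^{-1/2}\tn\varepsilon$.

The last term equals
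\[
(\mathsf C\varepsilon)_\alpha+N^{-1/2}\Gamma_\alpha\big(\langle u,\xi\rangle,\Pi r-r\big)+\Gamma_\alpha\big(N^{-1}S+\tfrac12E,E\big),
\]
with $\pn E\le K^c(\tn\varepsilon+\eta)\le K^cN^{-3/4}$. We bound its last two pieces by Eqs.~(\ref{crude}) and (\ref{poly}). Altogether,
\begin{equation}
\tn{\mathcal D-(\mathsf A+\mathsf B+\mathsf C)\varepsilon}\le K^c\big(N^{-1/4}\tn\varepsilon+\eta\big).
\label{lin}
\end{equation}

We normalize the computed waves so that $\varepsilon(0)=0$ and the difference of the potentials is exactly $\mathcal D_\alpha$. Adding constants $n_\alpha(t)$ to $\varepsilon_\alpha$ changes $\mathcal D$ only by $\mathsf An$, so this amounts to solving a linear ordinary differential equation for $n$. The difference $\zeta_\alpha=\psi_\alpha-e^{f^*_\alpha}$ then obeys
\[
i\partial_t\zeta_\alpha=\big(-\tfrac12\Delta+\Omega_\alpha\big)\zeta_\alpha-\mathcal D_\alpha\psi_\alpha,\qquad\Omega_\alpha=i\frac{df^*_\alpha}{dt}+\tfrac12\Delta f^*_\alpha+\tfrac12(\nabla f^*_\alpha)^2 .
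\]
Along the computed trajectories, for any fixed smooth function $a$,
\[
\frac d{dt}\langle a,\xi_\alpha\rangle=\langle\im\nabla g\cdot\nabla a,\xi_\alpha\rangle+\langle\nabla a,\im\theta_\alpha\rangle .
\]
Together with Eq.~(\ref{fstar}) and the Hartree equation, this gives $\tn{\Omega-U-v*\rho}\le K^cN^{-1/2}$. Furthermore, $\zeta=\varphi\,e^{f^*-g}(e^\varepsilon-1)$ and $\tn{f^*-g}\le K^cN^{-1/2}$. Expanding the exponentials gives
\[
\tn{\psi-\varphi}\le K^cN^{-1/2},\qquad\tn{\zeta-\varphi\varepsilon}\le K^cN^{-1/2}\tn\varepsilon .
\]
In particular, $\tn\zeta$ and $\tn\varepsilon$ are comparable. The matrix $\mathsf A$ commutes with multiplication by $\varphi(x)$. Inserting these bounds and Eq.~(\ref{lin}), we find
\[
i\partial_t\zeta=h\zeta-\mathsf A\zeta-\varphi\,(\mathsf B+\mathsf C)(\zeta/\varphi)+\mathcal R,\qquad\|\mathcal R\|_*\le K^c\big(N^{-1/4}\|\zeta\|_*+\eta\big).
\]
The Laplacian is self-adjoint on $H^s$, and multiplication by $U+v*\rho$ is bounded there. Equation (\ref{fit2}) therefore gives
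\[
\frac d{dt}\|\zeta\|_*\le C\|\zeta\|_*+K^c\eta .
\]
Since $\zeta(0)=0$, we conclude that $\tn\varepsilon\le K^c\eta$.

The computed velocity is $\im\nabla_lF(X)+\im\nabla\varepsilon_l(X_l)$. Compare it with Eq.~(\ref{good}), and use the Lipschitz bound on $\nabla F$ in the maximum norm. Gronwall's lemma gives $\max_\alpha|X_\alpha-X_\alpha^{\rm ex}|\le K^c\eta$.

Both bounds are at most $N^{-7/8}$, so they improve on Eq.~(\ref{boot}), which holds at $t=0$. Apart from the Laplacian, the closed equations are locally Lipschitz in the positions and in $\psi_\alpha\in H^s$, as long as the waves have no zeros and the Gram matrix is invertible. Under Eq.~(\ref{boot}) both conditions hold uniformly in time, and the waves remain bounded. By continuation, the unique local solution extends to $[0,T]$ and satisfies Eq.~(\ref{main}).

It remains to compare the waves. The weight $|e^{f^*}|$ is bounded above and below, uniformly in $Y$. Poincar\'e's inequality on the torus therefore gives
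\[
\min_{z\in\mathbb C}\big\|\Psi(\cdot,Y)-z\,e^{f^*(\cdot\,;Y)}\big\|_2^2\le C\|\chi_1(\cdot,Y)\|_2^2 ,
\]
where $\chi_1$ is the component of $\chi$ for the first particle. The environment $Y^{\rm ex}_\alpha$ has probability density $\|\Psi(\cdot,Y)\|_2^2$, so that
\[
\E\sum_\alpha\dist\big(\psi_\alpha^{\rm ex},e^{f^*(\cdot\,;Y_\alpha^{\rm ex})}\big)^2\le CW\|\chi\|_2^2 .
\]
By Eq.~(\ref{chi}), at a given time all these distances are at most $\eta$ outside an event of probability $o(N^{-2})$. The function $f^*$ is Lipschitz in $Y$ for the maximum norm. Equation (\ref{main}), the bound $\tn\varepsilon\le K^c\eta$ and the triangle inequality now give $\max_\alpha\dist(\psi_\alpha,\psi_\alpha^{\rm ex})\le K^c\eta$. This completes the proof of Theorem 2. \hfill$\square$

\end{document}
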